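\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Picard-Vessiot closed fields, Zariski closures, and a short proof of Pillay's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\U}{{\mathcal U}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\Ga}{{\mathbb G}_{a}}
\newcommand{\Gm}{{\mathbb G}_{m}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pillay's theorem that the algebraically closed, Picard-Vessiot closed differential fields are exactly those over which every torsor for a linear differential algebraic group has a rational point. The proof is an induction on the dimension of a Zariski closure. It assumes no structure theory of differential algebraic groups and no differential Galois theory beyond the definition of a Picard-Vessiot extension.
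\end{abstract}

\section{Introduction and preliminaries}
Throughout, $K$ is a field of characteristic $0$ with one derivation $\partial$, and we write $y'$ for $\partial y$. Our aim is an elementary proof of the following result of Pillay \cite[Theorem 1.1]{Pillay}.

\begin{Theorem}\label{main} The following are equivalent.
\newline
(a) $K$ is algebraically closed and Picard-Vessiot closed.
\newline
(b) $H^{1}_{\partial}(K,G)=\{1\}$ for every linear differential algebraic group $G$ over $K$; that is, every differential algebraic torsor over $K$ for such a group has a $K$-point.
\end{Theorem}

\begin{Remark}
(i) A fundamental matrix for a system $y'=Ay$, with $A\in M_{n}(K)$, is an invertible matrix $Z$ over a differential field extension of $K$ such that $Z'=AZ$. One always exists, since $\partial$ extends by this formula to a matrix of indeterminates. The field $K(Z)$ is a Picard-Vessiot ($PV$) extension if its constants are just the constants $C_{K}$ of $K$. The field $K$ is $PV$-closed if all its $PV$ extensions are trivial.
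\newline
(ii) Fix a large saturated differentially closed field $\U\supseteq K$. As in \cite{Pillay}, we identify differential algebraic groups and torsors with definable ones (see \cite{Foundations}). Thus in (b), $G$ is a $K$-definable subgroup of $GL_{n}(\U)$, and a torsor is a nonempty $K$-definable set with a $K$-definable simply transitive action of $G$, which we write on the right.
\end{Remark}

Pillay's proof separates finite-dimensional from infinite-dimensional groups, and solvable from semisimple ones. It uses the Berline-Lascar decomposition, Cassidy's classification of semisimple differential algebraic groups \cite{Cassidy89}, Kolchin's strongly normal theory, and a theorem on fields of definition of isomorphisms between $D$-groups. The shortest earlier proof we know is that of Minchenko and Ovchinnikov \cite{MO}, who also treat several derivations. It rests on the Jordan-H\"older theorem of Cassidy and Singer \cite{CS}, Minchenko's theorem on central extensions \cite{Minchenko}, and again Cassidy's classification.

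Both proofs begin by decomposing the differential algebraic group $G$, and must then identify the pieces. We realize the torsor as a coset in $GL_{n}$ and decompose the {\em algebraic} group $\overline{G}$, the Zariski closure of $G$. (This is done for solvable groups in \cite{Pillay} and for commutative groups in \cite{MO}.) The pieces are then $\Ga$, $\Gm$ and the almost simple algebraic groups. In each of them a proper Zariski dense coset leads directly to linear differential equations over $K$, so none of the theorems just listed is needed.

We now list what we assume. The first fact is basic model theory of differentially closed fields \cite{Marker}. Automorphisms of $\U$ are always differential.

\begin{Fact}\label{dcf}
(i) The theory of differentially closed fields has quantifier elimination, and the definable closure of a set is the differential field it generates. A definable set is $K$-definable if and only if it is invariant under $Aut(\U/K)$.
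\newline
(ii) Every nonempty $K$-definable set has a point in the differential closure $K^{diff}\subseteq\U$, and the constants of $K^{diff}$ are algebraic over $C_{K}$.
\newline
(iii) A definable subgroup $G$ of $GL_{n}(\U)$ is Kolchin closed, that is, cut out in $GL_{n}(\U)$ by differential polynomial equations.
\end{Fact}

Part (iii) is proved as for algebraic groups: if $h$ is in the Kolchin closure of $G$, then $G$ and $hG$ both contain dense open subsets of that closure, so they meet.

We identify algebraic varieties with their sets of $\U$-points. The Zariski closure of a $K$-definable set is $Aut(\U/K)$-invariant, so by (i) its field of definition lies in $K$. In particular, if it is nonempty and $K$ is algebraically closed, it has a $K$-point.

The second fact is textbook material on algebraic groups \cite{Borel, Humphreys}.

\begin{Fact}\label{lag} Let $H$ be a linear algebraic group over an algebraically closed field $F$ of characteristic $0$. Subgroups are understood to be closed and defined over $F$.
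\newline
(i) If $N$ is a normal subgroup, then $H/N$ is a linear algebraic group over $F$, and $H(F)\to (H/N)(F)$ is onto.
\newline
(ii) If $H$ is connected and nontrivial, and has no normal subgroup $N$ with $0<\dim N<\dim H$, then $H\cong\Ga$ or $H\cong\Gm$ over $F$, or the Lie algebra of $H$ is simple (and nonabelian).
\newline
(iii) The subgroups of $\Ga^{m}$ are its linear subspaces.
\newline
(iv) If $H$ is connected with simple Lie algebra, its finite-dimensional rational representations are completely reducible.
\end{Fact}

For (ii), note that if $H$ is solvable then $[H,H]$ must be trivial, so $H$ is a product of copies of $\Ga$ and $\Gm$. Otherwise its radical must be trivial, so it is an almost direct product of almost simple groups. In either case there can be only one factor.

\begin{Definition} A $K$-coset is a $K$-definable set of the form $X=aG$, where $a\in GL_{n}(\U)$ and $G$ is a subgroup of $GL_{n}(\U)$.
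\end{Definition}

Then $G=X^{-1}X$ is $K$-definable, and $X$ is a torsor for it. The class of $K$-cosets is closed under left translation by elements of $GL_{n}(K)$, under nonempty intersection with $K$-definable subgroups, and under images by $K$-definable homomorphisms of linear algebraic groups.

\section{Proof of the main result}

We begin with the easy implication, (b) $\Rightarrow$ (a). Suppose some irreducible polynomial over $K$ has degree $n\geq 2$. The Vandermonde matrices of its roots, taken in all $n!$ orders, form a $K$-coset of the group of permutation matrices. This coset has no $K$-point, contrary to (b). So $K$ is algebraically closed.

Next let $K(Z)$ be a $PV$ extension for $y'=Ay$. The set $\{x\in GL_{n}(\U): x'=Ax\}$ is a $K$-coset of the group of constant invertible matrices, so it has a $K$-point $Z_{0}$. The entries of $Z_{0}^{-1}Z$ are constants of $K(Z)$, hence lie in $K$. So $K(Z)=K$.

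\vspace{3mm}
For (a) $\Rightarrow$ (b), {\bf assume for the rest of this section that $K$ is algebraically closed and $PV$-closed.} We use three lemmas. The first is Kolchin's differential form of Hilbert's Theorem 90 (see \cite[Chapter VII, Theorem 4]{Kolchin}, and \cite{CP} for its use in this setting). We include a proof for completeness.

\begin{Lemma}\label{coset} Every torsor $X$ over $K$ for a $K$-definable group $G\leq GL_{n}(\U)$ is in $K$-definable bijection with a $K$-coset.
\end{Lemma}

\begin{proof} For $x,y\in X$ let $c(x,y)$ be the element of $G$ carrying $x$ to $y$. The idea is to take the first argument outside $\U$, and then specialize it to $K$, ignoring the derivation.

Let $E$ be the differential field generated over $K$ by a point $b\in X$. As $K$ is algebraically closed, $E\otimes_{K}\U$ is a differential domain. Let $\Omega\supseteq\U$ be its fraction field, and put $a=b\otimes 1$. By Fact \ref{dcf}(i), applied in a differentially closed field containing $\Omega$, the point $a$ satisfies the formula defining $X$, and for $x\in X$ the matrix $u(x)=c(a,x)$ lies in $GL_{n}(\Omega)$ and satisfies
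$$u(xg)=u(x)g,\qquad u(\sigma x)=(1\otimes\sigma)u(x)\qquad (g\in G,\ \sigma\in Aut(\U/K)).$$
The entries of $u(b)$ lie in the fraction field of $R\otimes_{K}\U$ for some finitely generated $K$-algebra $R\subseteq E$. Let $S$ be the irreducible affine variety over $K$ with coordinate ring $R$. By the first identity, all the $u(x)$ are rational maps from $S$ to $GL_{n}$ over $\U$, with the same domain of definition. As $S(K)$ is Zariski dense in $S$, this domain contains some $s\in S(K)$.

Put $\varphi(x)=u(x)(s)$. Then $\varphi(bg)=\varphi(b)g$, so $\varphi$ is a definable bijection from $X$ to $\varphi(b)G$. The second identity gives $\varphi(\sigma x)=\sigma\varphi(x)$, so $\varphi$ is $K$-definable.
\end{proof}

The second lemma is the only place where $PV$-closedness is used.

\begin{Lemma}\label{linear} Let $X$ be a nonempty $K$-definable set of solutions of a linear system $y'=Ay$ over $K$, or of a scalar equation $L(y)=b$ with $0\neq L\in K[\partial]$ and $b\in K$. Then $X$ has a $K$-point.
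\end{Lemma}

\begin{proof} Consider first a system. By Fact \ref{dcf}(ii) we can choose $x\in X$ and a fundamental matrix $Z$, both over $K^{diff}$, and the constant field of $K^{diff}$ is $C_{K}$. So $K(Z)$ is a $PV$ extension, and $Z$ has entries in $K$. Since $(Z^{-1}x)'=0$, the entries of $Z^{-1}x$ are in $C_{K}$. Hence $x$ is a $K$-point.

A scalar equation of order $k\geq 1$ gives a system for $(1,y,\dots,y^{(k-1)})$. For order $0$ the claim is clear.
\end{proof}

The third lemma is a form of Cassidy's theorem on dense subgroups of simple groups \cite{Cassidy89}, which we prove directly. Studying $G$ through the Zariski closures of its jets is Buium's method \cite{Buium}. The commutator computation is the usual one for congruence subgroups, and the splitting of the first prolongation appears in \cite{Ovchinnikov} and \cite{MO11}.

\begin{Lemma}\label{simple} Let $H\leq GL_{n}(\U)$ be a connected algebraic group with simple Lie algebra $\h$, and let $G$ be a proper, Zariski dense, definable subgroup of $H$. Then there is $A\in M_{n}(\U)$ such that
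$$g'+gA=Ag\quad\text{for all } g\in G.\eqno(*)$$
\end{Lemma}

\begin{proof} Let $R_{k}=\U[t]/(t^{k+1})$, and regard $GL_{n}(R_{k})$ as an algebraic group over $\U$. The Taylor map $e_{k}(y)=\sum_{i\leq k}y^{(i)}t^{i}/i!$ is a ring homomorphism $\U\to R_{k}$, so it induces a group homomorphism $GL_{n}(\U)\to GL_{n}(R_{k})$. Let $G_{k}\leq H_{k}$ be the Zariski closures of $e_{k}(G)$ and $e_{k}(H)$. Thus $G_{0}=H_{0}=H$.

For $k\geq 1$, the truncation $G_{k}\to G_{k-1}$ is onto, because its image is closed and dense. Its kernel is $1+t^{k}V_{k}$, where $V_{k}$ is an algebraic subgroup of $(M_{n}(\U),+)$, hence a linear subspace. Define $W_{k}$ in the same way from $H_{k}$. Then
$$V_{k}\subseteq W_{k}\subseteq\h.$$
To see the second inclusion, let $f$ be a polynomial vanishing on $H$, and apply $e_{k}$ to its coefficients to get $\tilde f$. Then $\tilde f$ vanishes on $e_{k}(H)$, hence on $H_{k}$. So for $v\in W_{k}$ we have $0=\tilde f(1+t^{k}v)=t^{k}df_{1}(v)$, where $df_{1}$ is the differential of $f$ at the identity.

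As $1+tV_{1}$ is normal in $G_{1}$, the space $V_{1}$ is stable under conjugation by $H$. It is therefore an ideal of $\h$, so it is $\h$ or $0$.

Suppose $V_{1}=\h$. Given $u\in V_{1}$ and $v\in V_{k}$, lift $1+tu\in G_{1}$ and $1+t^{k}v\in G_{k}$ to $p,q\in G_{k+1}$. Then $pq-qp=t^{k+1}[u,v]$, whence
$$pqp^{-1}q^{-1}=1+t^{k+1}[u,v].$$
So $[V_{1},V_{k}]\subseteq V_{k+1}$. As $[\h,\h]=\h$, we get $V_{k}=W_{k}=\h$ for all $k\geq 1$, and then by induction $G_{k}=H_{k}$ for all $k$. This says that every differential polynomial vanishing on $G$ vanishes on $H$. By Fact \ref{dcf}(iii), $G=H$, a contradiction.

Hence $V_{1}=0$. The homomorphism $G_{1}\to H$ is then bijective, so it is an isomorphism, the characteristic being $0$. By Fact \ref{lag}(iv), the $G_{1}$-submodule $t\,\U^{n}$ of $R_{1}^{n}=\U^{n}\oplus t\,\U^{n}$ has an invariant complement. Any complement has the form $\{v+tAv: v\in\U^{n}\}$ for some matrix $A$. Since
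$$(g+tg')(v+tAv)=gv+t(g'+gA)v,$$
invariance gives $(*)$.
\end{proof}

\noindent
{\bf Proof of (a) $\Rightarrow$ (b).}
By Lemma \ref{coset} it is enough to find a $K$-point in each $K$-coset $X=aG$. Let $H=\overline{G}$. We use induction on $\dim H$.

The Zariski closure $aH$ of $X$ has a $K$-point. Translating by its inverse, we may assume that $X$ is a dense subset of $H$. Intersecting $X$ and $G$ with the identity component of $H$, we may also assume that $H$ is connected. If $G=H$, then $X=H$ contains $1$; this covers $\dim H=0$. So assume $G\neq H$. By Fact \ref{lag}(ii), one of the following cases applies.

\vspace{2mm}
\noindent
{\bf Case (1).} $H$ has a normal algebraic subgroup $N$ over $K$ with $0<\dim N<\dim H$.

Let $\pi:H\to H/N$ be the quotient map. By induction the $K$-coset $\pi(X)$ has a $K$-point, which we can write as $\pi(h)$ with $h\in H(K)$. Then $h^{-1}X\cap N$ is nonempty, so it is a $K$-coset in $N$. By induction it has a $K$-point $z$, and $hz\in X(K)$.

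\vspace{2mm}
\noindent
{\bf Case (2).} $H=\Ga$.

By Fact \ref{dcf}(iii) some nonzero differential polynomial, say of order $k$, vanishes on $G$. So the Zariski closure of $\{(g,g',\dots,g^{(k)}):g\in G\}$ is a proper algebraic subgroup of $\Ga^{k+1}$ over $K$. By Fact \ref{lag}(iii) it lies in a linear hyperplane over $K$. In other words, some nonzero $L\in K[\partial]$ vanishes on $G$. Then $L$ takes a single value $b$ on $X$, and $b\in K$ by Fact \ref{dcf}(i). Lemma \ref{linear} gives a $K$-point of $X$.

\vspace{2mm}
\noindent
{\bf Case (3).} $H=\Gm$.

The homomorphism $x\mapsto x'/x$ maps $X$ onto a $K$-coset in $\Ga$. We have now dealt with all such cosets, so this one has a $K$-point $b$. Apply Lemma \ref{linear} to the nonempty set $\{x\in X: x'=bx\}$.

\vspace{2mm}
\noindent
{\bf Case (4).} $H$ has simple Lie algebra.

By Lemma \ref{simple}, the matrices $A$ satisfying $(*)$ form a nonempty affine subspace of $M_{n}(\U)$. It is $K$-definable, so we may take $A\in M_{n}(K)$. For $x=ag\in X$ we have
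$$x'+xA=a'g+a(g'+gA)=(a'+aA)g.$$
Thus $B=(x'+xA)x^{-1}=(a'+aA)a^{-1}$ does not depend on $x\in X$, and so $B\in M_{n}(K)$ by Fact \ref{dcf}(i). Every $x\in X$ satisfies
$$x'=Bx-xA,$$
which is a linear system over $K$ in the $n^{2}$ entries of $x$. Lemma \ref{linear} gives a $K$-point of $X$. This proves Theorem \ref{main}. \qed

\section{Additional remarks}
The argument also bounds the number of linear systems that have to be solved. Suppose only that $K$ is algebraically closed, and let $X$ be a torsor over $K$ for $G\leq GL_{n}(\U)$. Run the same induction, but at each use of Lemma \ref{linear} replace the current field by the algebraic closure of the $PV$ extension occurring in its proof. Cases (2), (3) and (4) use that lemma at most twice each, and in Case (1) we have $\dim H=\dim N+\dim H/N$. So $X$ acquires a point after at most $2\dim\overline{G}$ such extensions. A single $PV$ extension need not suffice even in $\Gm$: Meretzky and Pillay \cite{MP} give the example $(x'/x)'=1$ over an algebraically closed field of constants.

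We have treated only one derivation and linear groups, the setting of Theorem \ref{main}. With several derivations, the equation $L(y)=b$ of Case (2) becomes a partial differential equation, to which Lemma \ref{linear} does not apply. This is a real obstruction, by the counterexample of Chatzidakis and Pillay \cite{CP}, and it is the reason for the additional hypothesis of linear closedness in \cite{MO}.

\begin{thebibliography}{99}

\bibitem{Borel} A. Borel, {\em Linear Algebraic Groups}, 2nd edition, Springer, 1991.

\bibitem{Buium} A. Buium, Geometry of differential polynomial functions I: algebraic groups, Amer. J. Math. 115 (1993), 1385--1444.

\bibitem{Cassidy89} P. J. Cassidy, The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras, J. Algebra 121 (1989), 169--238.

\bibitem{CS} P. J. Cassidy and M. F. Singer, A Jordan-H\"older theorem for differential algebraic groups, J. Algebra 328 (2011), 190--217.

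\bibitem{CP} Z. Chatzidakis and A. Pillay, Generalized Picard-Vessiot extensions and differential Galois cohomology, Ann. Fac. Sci. Toulouse Math. 28 (2019), 813--830.

\bibitem{Humphreys} J. E. Humphreys, {\em Linear Algebraic Groups}, Springer, 1975.

\bibitem{Kolchin} E. R. Kolchin, {\em Differential Algebraic Groups}, Academic Press, 1985.

\bibitem{Marker} D. Marker, Model theory of differential fields, in {\em Model Theory of Fields}, Lecture Notes in Logic 5, Springer, 1996, 38--113.

\bibitem{MP} D. Meretzky and A. Pillay, Picard-Vessiot extensions, linear differential algebraic groups and their torsors, arXiv:2307.14948.

\bibitem{Minchenko} A. Minchenko, On central extensions of simple differential algebraic groups, arXiv:1401.0522.

\bibitem{MO11} A. Minchenko and A. Ovchinnikov, Zariski closures of reductive linear differential algebraic groups, Adv. Math. 227 (2011), 1195--1224.

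\bibitem{MO} A. Minchenko and A. Ovchinnikov, Triviality of differential Galois cohomology of linear differential algebraic groups, Comm. Algebra 47 (2019); arXiv:1707.08620.

\bibitem{Ovchinnikov} A. Ovchinnikov, Tannakian approach to linear differential algebraic groups, Transform. Groups 13 (2008), 413--446.

\bibitem{Foundations} A. Pillay, Some foundational questions concerning differential algebraic groups, Pacific J. Math. 179 (1997), 179--200.

\bibitem{Pillay} A. Pillay, The Picard-Vessiot theory, constrained cohomology, and linear differential algebraic groups, J. Math. Pures Appl. 108 (2017), 809--817; arXiv:1610.09548.

\end{thebibliography}

\end{document}
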